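\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^{1,\vec p}}
\newcommand{\pb}{\bar p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hull}[1]{\widehat{#1}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf Existence, symmetry and planar uniqueness of extremal functions
for the anisotropic Sobolev inequalities.\\[2ex]
Existence, sym\'etrie et unicit\'e dans le plan des fonctions extr\'emales
des in\'egalit\'es de Sobolev anisotropes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Keywords:} anisotropic Sobolev inequalities, critical exponent,
extremal functions, symmetry, uniqueness.

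\begin{abstract}
We show that the best constant in the inequality
$$
S\|u\|_{p^*}\le\prod_{i=1}^N\|\partial_iu\|_{p_i}^{1/N}
$$
is attained for all exponents $1\le p_i\le\infty$ with $\sum 1/p_i>1$, with no
condition relating $\max p_i$ to $p^*$. Minimizing sequences are compact up to
the invariances of the problem. When $1<p_i<\infty$, every extremal function
is, up to sign and translation, even in each variable $x_i$ and nonincreasing
in $|x_i|$. If moreover $N=2$, the extremal function is unique up to
multiplication by a constant, translations and dilations of the two variables.

\begin{center}{\bf R\'esum\'e}\end{center}
La meilleure constante de l'in\'egalit\'e de Sobolev anisotrope est atteinte
pour tous les exposants $1\le p_i\le\infty$ tels que $\sum 1/p_i>1$. Lorsque
$1<p_i<\infty$, toute fonction extr\'emale est, au signe et \`a une translation
pr\`es, sym\'etrique d\'ecroissante en chaque variable. Dans le plan, elle est
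alors unique aux invariances du probl\`eme pr\`es.
\end{abstract}

\section{Introduction.}

We consider the critical equation
\begin{equation}\label{eq}
-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=u^{p^*-1},
\qquad u\ge0\quad\text{in }\R^N,
\end{equation}
and the inequality of Troisi \cite{Tr} from which it comes,
\begin{equation}\label{sob}
S\,\|u\|_{p^*}\le P(u):=\prod_{i=1}^N\|\partial_iu\|_{p_i}^{1/N}.
\end{equation}
Here $N\ge2$, $\partial_i=\partial/\partial x_i$, and
\begin{equation}\label{range}
1\le p_i\le\infty,\qquad \sum_{i=1}^N\frac1{p_i}>1,\qquad
p^*=\frac N{\sum_{i}1/p_i-1}.
\end{equation}
Equation (\ref{eq}) is only considered when $1<p_i<\infty$ for all $i$.

If all the $p_i$ are equal to some $p\in(1,N)$, the extremal functions of
(\ref{sob}) are explicit, by Alvino, Ferone, Trombetti and Lions \cite{AFTL}
and Cordero-Erausquin, Nazaret and Villani \cite{CNV}. For unequal exponents no
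general formula is known. El Hamidi and Rakotoson \cite{ER} proved that
extremal functions exist when $p_i>1$ and
$$
p_+:=\max_ip_i<p^*.
$$
They use the concentration-compactness method of Lions \cite{PLL} on ellipsoids
with semi-axes $\lambda^{p^*/p_i-1}$, and the condition $p_+<p^*$ is what makes
these ellipsoids shrink to a point as $\lambda\to0$. It fails, for instance,
for $\vec p=(6/5,6/5,6)$, where $p^*=18/5$.

Demengel and Dumas \cite{DD} extended that approach to allow some exponents
equal to $1$. V\'etois \cite{V1} constructed solutions of (\ref{eq}) by
separation of variables when the $p_i$ take two values and $p_+=p^*$. In
\cite{V2} he related the different forms of (\ref{sob}), showed that extremal
functions have constant sign, and obtained decay estimates for $p_+<p^*$.
Recently, Chen \cite{Ch} obtained extremal functions for anisotropic
inequalities with fractional derivatives measured in $L^2$. We know of no
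existence result for $p_+>p^*$. Nor do we know of an earlier theorem giving the
symmetry of all extremal functions, or their uniqueness, for general unequal
exponents.

We prove three results.
\begin{itemize}
\item Extremal functions exist, and minimizing sequences are compact up to the
invariances, in the whole range (\ref{range}) (Theorem \ref{t1}).
\item For $1<p_i<\infty$, in every dimension, all extremal functions are
symmetric and monotone in each variable (Theorem \ref{t2}).
\item For $1<p_i<\infty$ and $N=2$, the extremal function is unique up to the
invariances (Theorem \ref{t3}).
\end{itemize}
We do not prove uniqueness for $N\ge3$. The proof of Theorem \ref{t3} depends on
the topology of the plane, and we leave that case open.

For existence we localize first in the values of $u$, and only then in space.
The dyadic truncation that we use is classical (see Tartar \cite{Ta}), and the
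localization in space follows Lieb \cite{Li}. For symmetry and uniqueness, the
difficulty is that the operator is degenerate or singular wherever one partial
derivative vanishes, so that we have neither a strong comparison principle nor
unique continuation. We replace them by Proposition \ref{half}, which says that
the difference of two monotone solutions has no nodal domain inside a
half-space, and by a computation of fluxes across nodal domains.

We work in the space
$$
\D=\{u\in L^{p^*}(\R^N):\ \partial_iu\in L^{p_i}(\R^N),\ i=1,\dots,N\}.
$$
When $p_i=1$, the derivative $\partial_iu$ is allowed to be a finite measure,
and $\|\partial_iu\|_1$ is its total variation. The constant $S$ is the infimum
of $P(u)/\|u\|_{p^*}$ over $C_c^\infty(\R^N)\setminus\{0\}$. An
\emph{extremal function} is a nonzero $u\in\D$ with $P(u)=S\|u\|_{p^*}$. We
write
$$
q=p^*,\qquad \frac1{\pb}=\frac1N\sum_i\frac1{p_i}=\frac1q+\frac1N,
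$$
so that $1\le\pb<q$. The exponent conjugate to $p$ is $p'$. Integrals are over
$\R^N$ unless otherwise stated, $|A|$ is the measure of $A$, and $c,C$ are
positive constants which may change from line to line.

\section{Existence of extremal functions for all exponents}

We call \emph{transform} of $u$ any function
\begin{equation}\label{tr}
v(x)=c\,u(\lambda_1x_1+y_1,\dots,\lambda_Nx_N+y_N),
\qquad c\neq0,\ \lambda_i>0,\ y\in\R^N.
\end{equation}

\begin{theo}\label{t1}
Assume (\ref{range}). If $u_n\in\D\setminus\{0\}$ and
$P(u_n)/\|u_n\|_q\to S$, then suitable transforms of a subsequence converge in
$L^q$ to an extremal function. In particular, extremal functions exist.

If $1<p_i<\infty$ for all $i$, then the derivatives $\partial_i$ of these
transforms also converge in $L^{p_i}$, and some extremal function solves
(\ref{eq}).
\end{theo}

We begin with four lemmas. The first is Troisi's inequality, whose proof we
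recall because we allow $p_i=\infty$.

\begin{lem}[Troisi \cite{Tr}]\label{l1}
$S>0$.
\end{lem}

\begin{proof}
Let $u\in C^\infty_c$ and $s_i=1+q/p_i'$, so that $\sum s_i=(N-1)q$. We have
$|u|^{s_i}\le s_i\int_\R|u|^{s_i-1}|\partial_iu|\,dx_i$. The
Gagliardo--Loomis--Whitney inequality and H\"older's inequality give
$$
\|u\|_q^{(N-1)q}\le\prod_is_i\int|u|^{s_i-1}|\partial_iu|
\le\|u\|_q^{(N-1)q-N}\prod_is_i\|\partial_iu\|_{p_i}.\qedhere
$$
\end{proof}

\begin{lem}\label{l2}
For $0<\eps<1$ there is $\eta_\eps\in C_c^\infty$, with $0\le\eta_\eps\le1$ and
$\eta_\eps=1$ on $B(0,1/\eps)$, such that the truncation
$$
T_\eps u=\eta_\eps\,\mathrm{sgn}(u)\min\{(|u|-\eps)_+,1/\eps\}
$$
satisfies, for every $u\in\D\cap W^{1,1}_{\rm loc}$ with $\|u\|_q\le1$,
\begin{equation}\label{trunc}
\partial_iT_\eps u=\chi\,\partial_iu+r_i,\qquad
\chi=\eta_\eps\one_{\{\eps<|u|<\eps+1/\eps\}},\qquad \|r_i\|_{p_i}\le\eps.
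\end{equation}
Inequality (\ref{sob}) holds on $\D$. If $1<p_i<\infty$ for all $i$, then
$C_c^\infty$ is dense in $\D$.
\end{lem}

\begin{proof}
We have $|r_i|\le\eps^{-1}|\nabla\eta_\eps|\one_{\{|u|>\eps\}}$ and
$|\{|u|>\eps\}|\le\eps^{-q}$. So (\ref{trunc}) holds if
$\|\nabla\eta_\eps\|_\infty$ is small enough.

Mollification does not increase $\|\partial_iu\|_{p_i}$ and converges in $L^q$.
Hence (\ref{sob}) holds for compactly supported Lipschitz functions, and it
suffices to prove it for smooth $u\in\D$ with $\|u\|_q\le1$. Apply it to
$T_\eps u$ and let $\eps\to0$. Finally, if $1<p_i<\infty$, then
(\ref{trunc}) shows that $\partial_iT_\eps u\to\partial_iu$ in $L^{p_i}$, and
density follows by mollification.
\end{proof}

\begin{lem}\label{l3}
The quotient $P(u)/\|u\|_q$ is invariant under transforms. Every nonzero
$u\in\D$ has a transform $v$ such that $\|v\|_q=1$ and the numbers
$\|\partial_iv\|_{p_i}$ are all equal. For $\lambda>0$, the rescaling
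$$
u_\lambda(x)=\lambda u(\lambda^{\alpha_1}x_1,\dots,\lambda^{\alpha_N}x_N),
\qquad\alpha_i=q/p_i-1,
$$
preserves $\|u\|_q$, each $\|\partial_iu\|_{p_i}$, and equation (\ref{eq}).
\end{lem}

\begin{proof}
With $d=\prod\lambda_i$ in (\ref{tr}), we have
$\|v\|_q=|c|d^{-1/q}\|u\|_q$ and
$\|\partial_iv\|_{p_i}=|c|\lambda_id^{-1/p_i}\|\partial_iu\|_{p_i}$. For the
second claim take $c=1/\|u\|_q$ and $\lambda_i=P(u)/\|\partial_iu\|_{p_i}$.
For the third, use $\sum\alpha_i=q$ and $p_i(1+\alpha_i)=q$ when $p_i<\infty$.
\end{proof}

The $\alpha_i$ may have either sign.

\begin{lem}\label{l4}
Let $z_k\in\D$. If, for each $i$, the sequence $(\|\partial_iz_k\|_{p_i})_k$
has $\ell^{p_i}$ norm at most $B$, then
$\sum_k\|z_k\|_q^{\pb}\le(B/S)^{\pb}$.
\end{lem}

\begin{proof}
Sum the inequalities
$S^{\pb}\|z_k\|_q^{\pb}\le\prod_i\|\partial_iz_k\|_{p_i}^{\pb/N}$ and use
H\"older's inequality with the exponents $Np_i/\pb$.
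\end{proof}

\begin{mainlem}
Let $v_n\in\D$, $\|v_n\|_q=1$, and $\|\partial_iv_n\|_{p_i}\to S$ for each $i$.
After rescalings as in Lemma \ref{l3} and translations, a subsequence converges
in $L^q$.
\end{mainlem}

\begin{proof}
Rescalings and translations are isometries of $L^q$. By mollifying, we may
therefore assume that $v_n$ is smooth, that $1\ge\|v_n\|_q\to1$, and that
$\limsup\|\partial_iv_n\|_{p_i}\le S$.

\emph{Step 1: choice of the scale.} For $k\in\mathbb Z$ put
$$
z_k=\min\{(|v_n|-2^k)_+,2^k\},\qquad
\mu_k=2^{kq}\,|\{|v_n|>2^{k+1}\}|\le\|z_k\|_q^q.
$$
The gradients of the $z_k$ live on the disjoint sets
$\{2^k<|v_n|<2^{k+1}\}$. By Lemma \ref{l4}, $\sum\mu_k^{\pb/q}\le C$. On the
other hand $\|v_n\|_q^q\le4^q\sum\mu_k$. Since $\pb<q$, there is $k=k(n)$ with
$\mu_k\ge c$. After rescaling with $\lambda=2^{-k}$, we have
$|\{|v_n|>2\}|\ge c$.

\emph{Step 2: choice of the origin.} Now $z=\min\{(|v_n|-1)_+,1\}$ satisfies
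$\int z\ge c$ and $|\{z>0\}|\le1$. By H\"older's inequality,
$\|z\|_{W^{1,1}}\le C$. On a unit cube $Q$, the embedding
$W^{1,1}(Q)\subset L^{N/(N-1)}(Q)$ gives
$$
\int_Qz\le C\,|Q\cap\{|v_n|>1\}|^{1/N}\|z\|_{W^{1,1}(Q)}.
$$
Summing over a tiling, we find a cube with $|Q\cap\{|v_n|>1\}|\ge c$, and we
translate it to $[0,1]^N$. The sequence $v_n$ is bounded in
$W^{1,1}_{\rm loc}$. Along a subsequence it converges in $L^1_{\rm loc}$ and
a.e.\ to some $v$, and $m:=\|v\|_q^q\in(0,1]$.

\emph{Step 3: no mass is lost.} Fix $\eps$, and let $a_n=T_\eps v_n$ and
$b_n=v_n-a_n$. By dominated convergence, $a_n\to T_\eps v$ in $L^q$. The
Brezis--Lieb lemma \cite{BL}, applied to $v_n$ and to $b_n$, gives
$$
\|v_n-v\|_q^q\to1-m,\qquad \|b_n\|_q^q\to\|v-T_\eps v\|_q^q+1-m.
$$
By (\ref{trunc}), $\partial_ia_n=\chi\partial_iv_n+r_i$ and
$\partial_ib_n=(1-\chi)\partial_iv_n-r_i$, with $0\le\chi\le1$. So the pair
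$(\|\partial_ia_n\|_{p_i},\|\partial_ib_n\|_{p_i})$ has $\ell^{p_i}$ norm at
most $\|\partial_iv_n\|_{p_i}+2\eps$. Lemma \ref{l4} yields, as $n\to\infty$,
$$
\|T_\eps v\|_q^{\pb}+(1-m)^{\pb/q}\le(1+2\eps/S)^{\pb}.
$$
Letting $\eps\to0$ we get $m^{\pb/q}+(1-m)^{\pb/q}\le1$. Since $m>0$ and
$\pb<q$, this forces $m=1$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{t1}.}
Normalize $u_n$ by Lemma \ref{l3} and apply the Main Lemma. The limit $v$ has
$\|v\|_q=1$ and, by lower semicontinuity, $\|\partial_iv\|_{p_i}\le S$. By
(\ref{sob}), these are equalities and $v$ is extremal.

Suppose now that $1<p_i<\infty$ for all $i$. The derivatives converge weakly and
their norms converge, so they converge strongly. Put
$$
A_i(u)=\int|\partial_iu|^{p_i},\qquad V(u)=\int|u|^q,\qquad
E(u)=\sum_i\frac{A_i(u)}{p_i}.
$$
We call \emph{ground state} a nonnegative extremal function with $A_i=V/N$ for
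all $i$.

Every extremal function $u$ has a transform which is a ground state. Indeed,
after the normalization of Lemma \ref{l3}, Lemma \ref{l4} gives
$\|u_+\|_q^{\pb}+\|u_-\|_q^{\pb}\le1$, so $u$ has constant sign. It remains to
dilate each $x_i$ by the factor $\lambda_i$ given by
$\lambda_i^{p_i}=V/(NA_i)$.

Differentiating $\log P(u+t\varphi)-\log\|u+t\varphi\|_q$ at $t=0$, we see that
a ground state satisfies
\begin{equation}\label{weak}
\sum_i\int|\partial_iu|^{p_i-2}\partial_iu\,\partial_i\varphi
=\int u^{q-1}\varphi\qquad\text{for all }\varphi\in\D,
\end{equation}
which is the weak form of (\ref{eq}).\qed

\begin{remark}\label{r1}
Let $1<p_i<\infty$. The arithmetic-geometric mean inequality gives
$$
E(u)\ge\frac N{\pb}P(u)^{\pb}\ge\frac N{\pb}S^{\pb}\|u\|_q^{\pb}.
$$
For $u\ne0$, equality holds throughout exactly when $u$ is extremal and the
$A_i(u)$ are all equal. So the infimum of $E$ on $\{\|u\|_q=1\}$, which is the
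one studied in \cite{ER}, is always attained. Also, the ground states are
exactly the nonnegative minimizers of $E$ under the constraint
$V(u)=V_*:=S^NN^{N/\pb}$.
\end{remark}

\section{Some properties of the solutions of (\ref{eq})}

From now on $1<p_i<\infty$ for all $i$. A \emph{solution} is a nonnegative
$u\in\D$ satisfying (\ref{weak}). We write $f(t)=t_+^{q-1}$, $F(t)=t_+^q/q$ and
$$
\sigma(u)=\big(|\partial_iu|^{p_i-2}\partial_iu\big)_i,\qquad
L(u)=\sum_i\frac{|\partial_iu|^{p_i}}{p_i}-F(u),\qquad J(u)=\int L(u).
$$
We use the following standard facts without comment. The quantity
$(\sigma(u)-\sigma(v))\cdot\nabla(u-v)$ is positive where
$\nabla u\ne\nabla v$. Two elements of $\D$ have the same gradient a.e.\ on the
set where they coincide. Elements of $\D$ are locally absolutely continuous on
almost every line parallel to an axis. In particular, if $w\in\D$ vanishes on
$\{x_1=a\}$, then $w\one_{\{x_1>a\}}\in\D$. If $w\in\D$ is continuous and $O$
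is a component of $\{w\ne0\}$, then $w\one_O\in\D$.

For $p_+<p^*$, the first proposition is known from \cite{ER,V2}.

\begin{prop}\label{bdd}
Every solution satisfies $f(u)\in L^1\cap L^\infty$.
\end{prop}

\begin{proof}
Let $W=\sum_iA_i$. By (\ref{sob}), $\|z\|_q\le CW(z)^{1/\pb}$ for $z\in\D$.

\emph{Boundedness.} For $t>0$ put
$$
\psi(t)=W((u-t)_+),\qquad y(t)=t^{q-1}\int(u-t)_+,\qquad \mu(t)=t^q|\{u>t\}|.
$$
Both $\psi$ and $y$ tend to $0$ as $t\to\infty$. Testing with $(u-t)_+$ gives
$$
\psi\le C\|(u-t)_+\|_q^q+Cy\le C\psi^{q/\pb}+Cy,
$$
so $\psi\le Cy$ for large $t$. By H\"older's inequality,
$y\le\mu^{1-1/q}\|(u-t)_+\|_q\le C\mu^{1-1/q}y^{1/\pb}$. Thus $\mu\ge cy^\beta$
with $\beta=(1-1/\pb)/(1-1/q)\in(0,1)$. For almost all large $t$,
$$
ty'=(q-1)y-\mu\le-\tfrac c2\,y^\beta.
$$
Since $\int^\infty dt/t=\infty$, the function $y$ vanishes at some finite $t$.

\emph{Integrability.} Let $u\neq0$, and put
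$\phi(t)=W(\min\{u,t\})=\int f(u)\min\{u,t\}$. This function is positive,
concave, and tends to $0$ as $t\to0$. Almost everywhere,
$$
\phi-t\phi'=\int_{\{u\le t\}}u^q\le C\phi^{q/\pb}.
$$
For small $t$ we get $t\phi'\ge\phi/2$, hence $\phi\le Ct^{1/2}$. Then
$(\log(\phi/t))'\ge-Ct^{-1+(q/\pb-1)/2}$, and the right side is integrable at
$0$. So $\phi(t)/t$ is bounded as $t\to0$, and its limit is $\int f(u)$.
\end{proof}

\begin{prop}\label{poh}
Every solution satisfies $A_i(u)=J(u)=V(u)/N$ for all $i$. If $u\ne0$, then
$V(u)\ge V_*$, with equality exactly for ground states.
\end{prop}

\begin{proof}
Let $\zeta\in C_c^\infty(\R)$ and $u^\eps(x)=u(x+\eps\zeta(x_i)e_i)$, for small
$\eps$ of either sign. By the convexity of $E$ and (\ref{weak}),
$$
E(u^\eps)-E(u)\ge\int f(u)(u^\eps-u).
$$
A change of variables shows that the derivative of the left side at $\eps=0$ is
$\int\zeta'(x_i)\big(|\partial_iu|^{p_i}-\sum_j|\partial_ju|^{p_j}/p_j\big)$.
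We have $(u^\eps-u)/\eps\to\zeta\partial_iu$ in $L^{p_i}$, and
$f(u)\in L^{p_i'}$ by Proposition \ref{bdd}. So the derivative of the right side
is $\int\zeta f(u)\partial_iu=-\int\zeta'F(u)$. The two derivatives must be
equal, whence
$$
\int\zeta'(x_i)\big(|\partial_iu|^{p_i}-L(u)\big)=0.
$$
Letting $\zeta'\to1$ boundedly gives $A_i=J$. Testing with $u$ gives
$\sum A_i=V$. Finally $V/N=P(u)^{\pb}\ge S^{\pb}V^{\pb/q}$, which is the last
claim.
\end{proof}

We write $x=(x_1,x')$ and $H=\{x_1>0\}$. The next lemma says that a monotone
solution minimizes $J$ against one-sided perturbations. This is the principle
of Weierstrass fields, applied to the translates of the solution, as in Alberti,
Ambrosio and Cabr\'e \cite{AAC}. We give a proof which needs no regularity.

\begin{lem}\label{field}
Let $U$ be a solution which is nonincreasing in $x_1$ on $H$. Let $z\in\D$ be
nonnegative, with $f(z)\in L^1\cap L^\infty$ and $z=U$ outside $H$. Assume that
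either
\begin{enumerate}
\item[(a)] $z\le U$, or
\item[(b)] $z\ge U$ and $z$ is nonincreasing in $x_1$ on $H$.
\end{enumerate}
Then $J(z)\ge J(U)$.
\end{lem}

\begin{proof}
For $t\ge0$ define
$$
\begin{array}{lll}
U^t=U(\cdot+te_1),& D_t=\{x_1>0,\ U^t>z\}&\text{in case (a)},\\
U^t=U(\cdot-te_1),& D_t=\{x_1>t,\ z>U^t\}&\text{in case (b)}.
\end{array}
$$
Each $U^t$ is a solution, and the sets $D_t$ decrease as $t$ increases. The
function $g_t=(z-U^t)\one_{D_t}$ belongs to $\D$. In case (a) this holds because
$g_t=-(U-z-|U-U^t|)_+$. In case (b) it holds because $(z-U^t)_+$ vanishes on
$\{x_1=t\}$, since $z(t,x')\le z(0,x')=U(0,x')$. Put
$$
\Phi(t)=\int_{D_t}\big(L(z)-L(U^t)\big),\qquad\text{so that}\quad
\Phi(0)=J(z)-J(U).
$$

First, $\Phi(t)\to0$ as $t\to\infty$. In case (a),
$\int_{D_t}|L(U^t)|\le\int_{\{x_1>t\}}|L(U)|\to0$. Also $D_t$ decreases, up to a
null set, to a subset of $\{z=0\}$, where $L(z)=0$ a.e. In case (b) the same
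argument applies with $z$ and $U$ exchanged, because
$D_t-te_1=\{x_1>0,\ z(\cdot+te_1)>U\}$.

It remains to show that $\Phi$ is nonincreasing. For $\eps>0$, let
$y=U^t+g_t-g_{t+\eps}\in\D$. It equals $U^{t+\eps}$ on $D_{t+\eps}$, $z$ on
$D_t\setminus D_{t+\eps}$, and $U^t$ elsewhere. Using this, then the convexity
of $E$ and $F$ and the equation for $U^t$, we get
\begin{equation}\label{incr}
\Phi(t)-\Phi(t+\eps)=J(y)-J(U^t)\ge-\int|f(y)-f(U^t)|\,|y-U^t|.
\end{equation}

The function $y$ lies between $U^t$ and $z$. It also lies between $U^t$ and
$U^{t+\eps}$, except in case (b) on the strip $\{t<x_1\le t+\eps\}$, where it
lies between $U^t$ and $U(0,x')$. In all cases
$$
|y-U^t|\le\int_{-\eps}^\eps|\partial_1U^t(\cdot+re_1)|\,dr,
\qquad\text{so}\qquad\|y-U^t\|_{p_1}\le C\eps.
$$
Let $\omega$ be the modulus of continuity of $f$ on
$[0,\|U\|_\infty+\|z\|_\infty]$. The set $\{|y-U^t|>\sqrt\eps\}$ has measure at
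most $C\eps^{p_1/2}$. Therefore
$$
\int|f(y)-f(U^t)|^{p_1'}
\le\omega(\sqrt\eps)^{p_1'-1}\int\big(f(z)+f(U)\big)+C\eps^{p_1/2}.
$$
By H\"older's inequality, the integral in (\ref{incr}) is $o(\eps)$, uniformly
in $t$. Summing (\ref{incr}) over finer and finer partitions of an interval
shows that $\Phi$ is nonincreasing.
\end{proof}

\begin{prop}\label{half}
Let $u,v$ be solutions, both nonincreasing in $x_1$ on $H$. Let
$D\subset H\cap\{u>v\}$ be a measurable set such that $(u-v)\one_D\in\D$. Then
$|D|=0$.
\end{prop}

\begin{proof}
Suppose that $w=(u-v)\one_D\neq0$. For $s>0$ let $U=u(\cdot+se_1)$ and
$$
g=(U-v)_+\one_D=(w-|u-U|)_+\in\D.
$$
Fix $s>0$ so small that $g\ne0$. Exchange $U$ and $v$ on the set $G=\{g>0\}$,
that is, put $\tilde u=U-g$ and $\tilde v=v+g$. Then
$$
J(\tilde u)+J(\tilde v)=J(U)+J(v).
$$
The function $\tilde v$ is nonincreasing in $x_1$ on $H$, since
$\partial_1\tilde v$ equals $\partial_1U$ or $\partial_1v$ a.e. Lemma
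\ref{field} gives $J(\tilde u)\ge J(U)$ and $J(\tilde v)\ge J(v)$. Hence
\begin{equation}\label{same}
J(\tilde u)=J(U).
\end{equation}

We claim that $\tilde u$ is a solution. Let
$0\le\varphi\in C_c^\infty(\{x_1>-s\})$. Since $U$ is nonincreasing in $x_1$ on
$\{x_1>-s\}$, Lemma \ref{field}(a) applies on this larger half-space. For
$\tau>0$ it gives
$$
J(\tilde u-\tau\varphi)\ge J\big((\tilde u-\tau\varphi)_+\big)\ge J(U)
=J(\tilde u).
$$
Thus $\langle J'(\tilde u),\varphi\rangle\le0$. For the opposite inequality,
test the difference of the equations for $U$ and $v$ with
$\varphi\min\{1,g/\delta\}$. Drop the nonnegative term containing $\nabla g$,
and let $\delta\to0$. This gives
$$
\int_G\big(\sigma(U)-\sigma(v)\big)\cdot\nabla\varphi
\le\int_G\big(f(U)-f(v)\big)\varphi.
$$
Since $J'(U)=0$, this says that $\langle J'(\tilde u),\varphi\rangle\ge0$. So
$\tilde u$ solves the equation on $\{x_1>-s\}$. It also does so on
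$\{x_1<0\}$, where it equals $U$. These open sets cover $\R^N$, and the claim
follows by a partition of unity and density.

Proposition \ref{poh} and (\ref{same}) now give $V(\tilde u)=V(U)$. This is
impossible, because $0\le\tilde u\le U$ and $\tilde u\ne U$.
\end{proof}

The same statement holds, of course, for the other coordinates.

\section{Symmetry of the extremal functions}

We say that a function is \emph{symmetric decreasing} if, for each $i$, it is
even in $x_i$ and nonincreasing in $x_i$ on $\{x_i>0\}$.

\begin{theo}\label{t2}
Let $N\ge2$, $1<p_i<\infty$ and $\sum1/p_i>1$. Every extremal function is
bounded and, up to sign and translation, symmetric decreasing.
\end{theo}

The proof uses the reflection device of Lopes \cite{Lo} and Mari\c s \cite{Ma}.
Proposition \ref{half} takes the place of the unique continuation or regularity
arguments which usually complete it.

\begin{lem}\label{steiner}
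A ground state which is even in $x_1$ is nonincreasing in $x_1$ on $H$.
\end{lem}

\begin{proof}
Let $z$ be such a ground state, and $z^*$ its Steiner symmetrization in $x_1$.
Then $V(z^*)=V(z)$. Rearrangement does not increase $L^p$ distances
\cite[Theorem 3.5]{LL}. Applying this to difference quotients gives
$A_j(z^*)\le A_j(z)$ for $j\ge2$.

For $j=1$ we use the classical one-dimensional argument (see Duff \cite{Du}).
Let $p=p_1$. For a.e.\ $x'$, the function $g=z(\cdot,x')$ is locally absolutely
continuous on $[0,\infty)$ and tends to $0$. So is its decreasing rearrangement
$g^*=z^*(\cdot,x')$. Let $\mu(\tau)=|\{t\ge0:g(t)>\tau\}|$, and let $n(\tau)$ be
the number of $t\ge0$ with $g(t)=\tau$. For a.e.\ $\tau\in(0,\max g)$ we have
$\sum_{g(t)=\tau}|g'(t)|^{-1}\le|\mu'(\tau)|<\infty$. The area formula and
H\"older's inequality give
$$
\int_0^\infty|g'|^p\ge\int_0^{\max g}n^p|\mu'|^{1-p}
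\ge\int_0^{\max g}|\mu'|^{1-p}=\int_0^\infty|(g^*)'|^p.
$$
If $g$ is not nonincreasing, then $n\ge2$ on an interval, and the second
inequality is strict. By Remark \ref{r1}, $E(z^*)\ge E(z)$. So $g$ is
nonincreasing for a.e.\ $x'$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{t2}.}
It suffices to consider a ground state $u$. It is bounded by Proposition
\ref{bdd}. Translate it in $x_1$ so that $\int_Hu^q=V_*/2$, and put
$$
u^{\rm r}(x)=u(|x_1|,x'),\qquad u^{\rm l}(x)=u(-|x_1|,x').
$$
Then $V(u^{\rm r})=V(u^{\rm l})=V_*$ and $E(u^{\rm r})+E(u^{\rm l})=2E(u)$. By
Remark \ref{r1}, both functions are ground states. By Lemma \ref{steiner}, both
are nonincreasing in $x_1$ on $H$. They agree on $\{x_1=0\}$, so
$(u^{\rm r}-u^{\rm l})_\pm\one_H\in\D$. Proposition \ref{half} gives
$u^{\rm r}=u^{\rm l}$. Thus $u$ is even in $x_1$ and nonincreasing in $x_1$ on
$H$. We repeat the argument for each of the other variables.\qed

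\begin{remark}
Theorem \ref{t2} does not extend to all solutions of (\ref{eq}). If
$(N-1)q/N<p_+<q$, every solution vanishes outside a slab
\cite[Theorem 1.3]{V2}. The sum of two distant translates of a ground state is
then a solution, and no translate of it is symmetric decreasing.
\end{remark}

\section{Uniqueness in the plane}

In this section $N=2$. Solutions are then continuous, by Lemma \ref{cont} below.

\begin{theo}\label{t3}
Let $1<p_1,p_2<\infty$ and $1/p_1+1/p_2>1$. Equation (\ref{eq}) has exactly one
symmetric decreasing solution $U$ with $U(0)=1$. The extremal functions of
(\ref{sob}) are exactly the functions
$$
c\,U(\lambda_1x_1+y_1,\lambda_2x_2+y_2),\qquad
c\ne0,\ \lambda_1,\lambda_2>0,\ y\in\R^2.
$$
\end{theo}

We compare one solution with the rescalings of another, and show that the nodal
domains of the difference are nested around the origin. Planar nodal arguments
of this kind have been used for linearized equations by Lin \cite{Lin}, Cabr\'e
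and Chanillo \cite{CC}, and Fall and Weth \cite{FW}. Comparison with a family of
known solutions is also central to the work of G\'alvez and Mira \cite{GM}.

\begin{lem}\label{cont}
Every solution is uniformly continuous and tends to $0$ at infinity.
\end{lem}

\begin{proof}
We use Stampacchia's truncation method. For $\xi\in\R^2$ and $k>0$, let
$w=u(\cdot+\xi)-u$, $z=(w-k)_+$ and $y(k)=\int z$. Testing the two equations
with $z$ gives
$$
\int_{\{w>k\}}\big(\sigma(u(\cdot+\xi))-\sigma(u)\big)\cdot\nabla w
\le\|f(u)\|_\infty\,y(k).
$$
The quantity $(|a|^{p-2}a-|b|^{p-2}b)(a-b)$ is at least $c|a-b|^p$ if $p\ge2$,
and at least $c|a-b|^2(|a|+|b|)^{p-2}$ if $p<2$. Using H\"older's inequality in
the second case, we obtain $\|\partial_iz\|_{p_i}\le Cy^{\min\{1/2,1/p_i\}}$,
with $C$ independent of $\xi$ and $k$. By (\ref{sob}), $\|z\|_q\le Cy^\gamma$,
where $\gamma=\frac12\sum_i\min\{1/2,1/p_i\}$. Now
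$$
\gamma-\frac1q=\frac12\Big(1-\sum_{i=1}^2\Big(\frac1{p_i}-\frac12\Big)_+\Big)>0.
$$
Since $y\le|\{w>k\}|^{1-1/q}\|z\|_q$ and $y'=-|\{w>k\}|$ a.e., we get
$y'\le-cy^\beta$ with $\beta=(1-\gamma)/(1-1/q)\in(0,1)$. Hence
$$
\operatorname*{ess\,sup}w\le k+Cy(k)^{1-\beta}
\le k+C\big(k^{1-q}\|w\|_q^q\big)^{1-\beta}.
$$
Let $\xi\to0$ and then $k\to0$. Doing the same with $-\xi$, we find that
$\|u(\cdot+\xi)-u\|_\infty\to0$. So $u$ has a uniformly continuous
representative, which tends to $0$ at infinity because it is in $L^q$.
\end{proof}

Fix two nonzero symmetric decreasing solutions $u$ and $v$. With $u_\lambda$ as
in Lemma \ref{l3}, put
$$
w_\lambda=u_\lambda-v,\qquad h_\lambda=f(u_\lambda)-f(v),\qquad
\lambda_0=v(0)/u(0).
$$
The functions $w_\lambda$ and $h_\lambda$ have the same sign. The map
$\lambda\mapsto w_\lambda$ is continuous for locally uniform convergence, and
$\lambda\mapsto h_\lambda$ is continuous in $L^1$. For $\varphi\in\D$,
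\begin{equation}\label{diff}
\int\big(\sigma(u_\lambda)-\sigma(v)\big)\cdot\nabla\varphi=\int h_\lambda\varphi.
\end{equation}
We shall prove that $w_{\lambda_0}=0$.

For a compact connected set $\Gamma\subset\R^2$, let $\hull\Gamma$ be the
complement of the unbounded component of $\R^2\setminus\Gamma$. This set is
compact and connected, and its boundary lies in $\Gamma$. We call $\Gamma$ a
\emph{loop} if $0\in\hull\Gamma$. A loop need not be a curve. We use three
elementary facts.
\begin{enumerate}
\item[(i)] A connected set which misses $\Gamma$ and meets $\hull\Gamma$ lies in
$\hull\Gamma$.
\item[(ii)] If $\Gamma'\subset\hull\Gamma$, then
$\hull{\Gamma'}\subset\hull\Gamma$.
\item[(iii)] If $\Gamma,\Gamma'$ are disjoint loops, then
$\Gamma'\subset\hull\Gamma$ or $\Gamma\subset\hull{\Gamma'}$.
\end{enumerate}
For (iii), if $\Gamma'\not\subset\hull\Gamma$, then $\hull\Gamma$ misses
$\Gamma'$ by (i). It meets $\hull{\Gamma'}$ at $0$, so it lies in
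$\hull{\Gamma'}$.

Given $\lambda$, a loop is \emph{positive} or \emph{negative} if $w_\lambda$ has
that strict sign on it.

\begin{lem}\label{loops}
Let $O$ be a component of $\{w_\lambda\ne0\}$. Every compact subset of $O$ is
contained in a loop $\Gamma\subset O$.
\end{lem}

\begin{proof}
If $O$ missed one of the axes, it would lie in one of the two half-planes
bounded by that axis. After a reflection if necessary, this would contradict
Proposition \ref{half}. So $O$ meets both axes. Since $w_\lambda$ is even in
each variable, $O$ is then invariant under both reflections.

Take a path in $O$ from one axis to the other, and fold it into the first
quadrant by $x\mapsto(|x_1|,|x_2|)$. Together with its reflections, it forms a
closed curve in $O$ which passes through $0$ or winds once around $0$. This
curve is a loop. Since $O$ is open and connected, the curve and any given
compact subset of $O$ lie in a compact connected subset of $O$.
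\end{proof}

Part (a) of the next lemma is an observation of Guedda and V\'eron \cite{GV} on
compact contact sets. Part (b) is an integrated substitute for Hopf's lemma.

\begin{lem}\label{flux}
Let $\Gamma$ be a positive loop, $O$ the component of $\{w_\lambda>0\}$
containing it, and $\Omega(\Gamma)=\hull\Gamma\cup O$.
\begin{enumerate}
\item[(a)] If $w_\lambda\ge0$ on $\hull\Gamma$, then $w_\lambda>0$ on
$\hull\Gamma$.
\item[(b)] $\int_{\Omega(\Gamma)}h_\lambda>0$.
\end{enumerate}
The same statements hold for negative loops, with all signs reversed.
\end{lem}

\begin{proof}
Fix $0<\delta<\min_\Gamma w_\lambda$. For (a), use (\ref{diff}) with
$\varphi=(\delta-w_\lambda)_+\one_{\hull\Gamma}$, which vanishes near $\Gamma$.
The right side is nonnegative. The left side is negative unless
$\nabla\varphi=0$. Hence $\varphi=0$.

For (b), let $\varphi=1$ on $\hull\Gamma$ and
$\varphi=\one_O\min\{1,w_\lambda/\delta\}$ elsewhere. Then $\varphi=1$ near
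$\Gamma$, so $\varphi\in\D\setminus\{0\}$. Since $h_\lambda>0$ on $O$,
$$
\int_{\Omega(\Gamma)}h_\lambda\ge\int h_\lambda\varphi
=\frac1\delta\int_{\{0<\varphi<1\}}
\big(\sigma(u_\lambda)-\sigma(v)\big)\cdot\nabla w_\lambda>0.\qedhere
$$
\end{proof}

We say that $\lambda$ is \emph{bad} if there are a negative loop $\Gamma^-$ and
a positive loop $\Gamma^+$ with $\Gamma^-\subset\hull{\Gamma^+}$. Otherwise
$\lambda$ is \emph{good}. The set of bad values is open. For bad $\lambda$,
write $\Omega^\pm=\Omega(\Gamma^\pm)$. By (i), (ii) and Lemma \ref{flux}(b),
\begin{equation}\label{bad}
\Omega^-\subset\hull{\Gamma^+},\qquad
\int_{\Omega^-}h_\lambda<0<\int_{\Omega^+}h_\lambda.
\end{equation}
For good $\lambda$, Lemma \ref{loops}, (i) and (iii) give
\begin{equation}\label{good}
\begin{array}{ll}
w_\lambda\ge0\ \text{ on }\hull\Gamma&\text{for every positive loop }\Gamma,\\
w_\lambda\le0\ \text{ outside }\hull\Gamma&\text{for every negative loop }\Gamma.
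\end{array}
\end{equation}

\begin{lem}\label{large}
All large $\lambda$ are good.
\end{lem}

\begin{proof}
Let $M=v(0)=\max v$. Fix a closed square $B$ centred at $0$ on which $v>M/2$.
Let $G_\lambda=\{u_\lambda\ge M/2\}$, a compact set which is star-shaped about
$0$. Since $f(u)\in L^1$, we have $\tau^{q-1}|\{u>\tau\}|\to0$ as $\tau\to0$.
Hence
\begin{equation}\label{small}
|G_\lambda|\le|\{u_\lambda>M/4\}|=\lambda^{-q}|\{u>M/(4\lambda)\}|=o(1/\lambda).
\end{equation}
The projection of $G_\lambda$ on the $x_1$-axis is an interval centred at $0$.
Let $\ell$ be its length. Integrating along vertical lines gives
$$
\frac M4\,\ell\le\int_{\{u_\lambda>M/4\}}|\partial_2u_\lambda|
\le\|\partial_2u\|_{p_2}\,|\{u_\lambda>M/4\}|^{1/p_2'}\to0.
$$
The same holds for the other projection. So, for large $\lambda$, the set
$G_\lambda$ lies in the interior of $B$, and $\partial B$ is a negative loop.

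Suppose that such a $\lambda$ is bad. By (\ref{bad}),
$$
\int_{\hull{\Gamma^+}}f(v)\le\int f(u_\lambda)=\lambda^{-1}\int f(u).
$$
For large $\lambda$ this excludes $B\subset\hull{\Gamma^+}$. By (ii) and (iii),
$\Gamma^+\subset B$. Then $u_\lambda>v>M/2$ on $\Gamma^+$, so
$\Gamma^+\subset G_\lambda$. As $G_\lambda$ is star-shaped, also
$\hull{\Gamma^+}\subset G_\lambda$. By (\ref{bad}) and (\ref{small}),
$$
\int_{\Omega^-}f(u_\lambda)<\int_{\Omega^-}f(v)\le f(M)\,|G_\lambda|
=o(1/\lambda).
$$
On the other hand, the set $\{u_\lambda>M\}$ is connected, contains $0$ and
misses $\Gamma^-$. It therefore lies in $\Omega^-$, and
$$
\int_{\Omega^-}f(u_\lambda)\ge\lambda^{-1}\int_{\{u>M/\lambda\}}f(u)
\ge c/\lambda.
$$
These estimates are incompatible for large $\lambda$.
\end{proof}

\begin{lem}\label{open}
The set of good values $\lambda>\lambda_0$ is open.
\end{lem}

\begin{proof}
Let $\lambda>\lambda_0$ be good, and write $w=w_\lambda$, $h=h_\lambda$. Suppose
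that bad values $\lambda_n$ converge to $\lambda$, with associated sets
$\Gamma_n^\pm$ and $\Omega_n^\pm$. Since $h_{\lambda_n}\to h$ in $L^1$,
(\ref{bad}) gives
\begin{equation}\label{lim}
\limsup_n\int_{\Omega_n^-}h\le0\le\liminf_n\int_{\Omega_n^+}h.
\end{equation}

Since $\lambda>\lambda_0$, we have $w>0$ on a closed disc $B$ centred at $0$.
For large $n$ this disc misses $\Gamma_n^-$, so $B\subset\Omega_n^-$ by (i). The
first inequality in (\ref{lim}) then gives
$$
\liminf_n\int_{\Omega_n^-\cap\{w<0\}}|h|\ge\int_Bh>0.
$$
As $h\in L^1$, some compact set $K\subset\{w<0\}$ meets $\Omega_n^-$ for all
large $n$. Finitely many components of $\{w<0\}$ cover $K$. Passing to a
subsequence, we may assume that $K$ lies in one component $O$.

Take a loop $\Gamma_0\subset O$. By Lemma \ref{flux}(b),
$\int_{\hull{\Gamma_0}\cup O}h<0$. Exhausting $O$ by compact sets and using
Lemma \ref{loops}, we find a loop $\Gamma\subset O$ which contains
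$\Gamma_0\cup K$ and satisfies
$$
\kappa:=\int_{\hull{\Gamma_0}\cup\Gamma}h<0.
$$
For large $n$ we have $w_{\lambda_n}<0$ on $\Gamma$, so $\Gamma$ misses
$\Gamma_n^+$. It meets $\Omega_n^-$, which lies in $\hull{\Gamma_n^+}$. By (i)
and (ii),
$\hull{\Gamma_0}\cup\Gamma\subset\hull{\Gamma_n^+}\subset\Omega_n^+$. By
(\ref{good}), $h\le0$ outside $\hull{\Gamma_0}$. Therefore
$\int_{\Omega_n^+}h\le\kappa<0$, which contradicts (\ref{lim}).
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{t3}.}
The good values form a closed subset of $(0,\infty)$. By Lemmas \ref{large} and
\ref{open}, it contains $(\lambda_0,\infty)$. Hence $\lambda_0$ is good. Let
$w=w_{\lambda_0}$, so that $w(0)=0$.

If $w$ were positive somewhere, Lemma \ref{loops} would give a positive loop.
Then (\ref{good}) and Lemma \ref{flux}(a) would give $w(0)>0$. Thus $w\le0$. If
$w$ were negative somewhere, there would be a negative loop, and Lemma
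\ref{flux}(a) would give $w(0)<0$. Therefore $v=u_{\lambda_0}$.

This shows that there is at most one symmetric decreasing solution with value
$1$ at the origin. By Theorems \ref{t1} and \ref{t2} and Lemma \ref{l3}, there
is one, $U$, and it is a ground state. Every extremal function has a transform
which is a symmetric decreasing ground state, hence a rescaling of $U$.
Conversely, every transform of $U$ is extremal.\qed

\begin{remark}
The main obstacle in dimension $N\ge3$ is Lemma \ref{loops}. Proposition
\ref{half} still forces a nodal domain to meet every coordinate hyperplane, but
such a domain need not separate the origin from infinity. In the plane, we have
not decided whether every solution of (\ref{eq}), not assumed extremal or
symmetric, is a transform of $U$.
\end{remark}

\end{document}
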